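\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Analysis of the boundary-driven KMP process]{Analysis of the boundary-driven Kipnis--Marchioro--Presutti process with applications to heat conduction in a slab}
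\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J25, 60K35, 82C22}
\keywords{Mixing times, cutoff, limit profile, KMP process, nonequilibrium steady state, Dirichlet distribution, random matrix products}

\begin{document}

\begin{abstract}
We study how the Kipnis--Marchioro--Presutti process converges to its nonequilibrium steady state. Writing the process as a product of random matrices with Dirichlet rows, we bound its total variation distance, on any network, by a mean-square contraction coefficient. Under a heat kernel bound that holds for the discretization of every bounded open subset of $\R^d$, we prove cutoff at time $(\log N)/(2\gamma)$ with window $1/\gamma$. Here $N$ is the number of sites, $\gamma$ is the principal Dirichlet eigenvalue, and the reservoir temperatures are arbitrary in a fixed positive range. As an application, we find the limit profile for heat conduction across a slab in every dimension, uniformly over initial states of bounded energy density. The profile is Gaussian, and its scale depends on the long-range correlations of the steady state.
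\end{abstract}

\maketitle

\section{Introduction}

A system placed between heat baths at different temperatures settles into a steady state that carries a current. Markov processes modeling this situation are not reversible. Their stationary distributions are seldom explicit, and typically have correlations extending across the whole system \cite{Spo83}. Most methods for computing mixing times need reversibility or a formula for the stationary distribution, so sharp results on convergence to such steady states are scarce.

We consider the model that Kipnis, Marchioro, and Presutti \cite{KMP82} introduced to derive Fourier's law. Cutoff is known for the closed one-dimensional chain \cite{CLL20}, and the spectral gap of the open system was identified recently \cite{CQS26}. To our knowledge, the mixing time and cutoff of the open system had not been determined, even in one dimension. We determine both in every dimension, together with the limit profile in the standard geometry of heat conduction.

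\subsection{The Boundary-Driven KMP Process}

A {\em network} consists of a set $V$ of $N$ {\em sites}, a finite set $\partial$ of {\em reservoirs}, and edges $e$ with rates $c_e>0$. Each edge joins a site to another site or to a reservoir, and every site is connected to some reservoir by a path. Each edge is given an arbitrary orientation $e=(y,z)$. Fix $\alpha>0$ and $0<T_-\le T_+$, and give each reservoir $w$ a temperature $T(w)\in[T_-,T_+]$.

The {\em boundary-driven KMP process} $(\eta_t)$ takes values in $[0,\infty)^V$. Each edge $e=(y,z)$ rings at rate $c_e$, and the energies are then updated as follows:
\begin{itemize}
\item If an endpoint $w$ is a reservoir, give it the energy $T(w)G$, where $G$ is a fresh $\mathrm{Gamma}(\alpha)$ variable of scale $1$.
\item Draw $U\sim\mathrm{Beta}(\alpha,\alpha)$ and replace $(\eta_y,\eta_z)$ by $(U,1-U)(\eta_y+\eta_z)$. Discard any energy left in a reservoir.
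\end{itemize}
The classical model has $\alpha=1$. This boundary rule is that of \cite{BGL05}; in \cite{KMP82} the end sites are resampled instead. Let $P_t(a,\cdot)$ be the law of $\eta_t$ when $\eta_0=a$, and let $\mu$ be the stationary distribution.

For $f\in\R^V$, extended by zero to $\partial$, define
\[
 (Lf)_x=\frac12\sum_{y\sim x}c_{xy}(f_x-f_y).
\]
Let $\gamma>0$ be the smallest eigenvalue of $L$, and let $\varphi\ge0$ be a corresponding eigenvector of Euclidean norm $1$.

\subsection{Main Results}

The state space is unbounded, so the initial energy must be restricted. Fix an energy density $\rho\ge0$ and set
\[
 d_\rho(t)=\sup_{\|a\|_1\le\rho N}\|P_t(a,\cdot)-\mu\|_{\TV},
 \qquad
 t_{\mix}(\varepsilon)=\inf\{t:d_\rho(t)\le\varepsilon\}.
\]
Write
\[
 \kappa=\frac{2\alpha}{2\alpha+1},\qquad t_s=\frac{\frac12\log N+s}{\gamma}.
\]
Our only geometric hypothesis is the heat kernel bound
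\begin{equation}\label{H}
 e^{-L/\gamma}(x,x)\le C_0/N\qquad(x\in V).
\end{equation}

\begin{theorem}\label{thm:cutoff}
On every network, $d_\rho(t)\le CNe^{-\kappa\gamma t/2}$ for all $t\ge0$, where $C$ depends only on $\alpha,T_\pm,\rho$. If \eqref{H} holds, then there are $C$ and $N_0$, depending also on $C_0$, such that for $N\ge N_0$ and $0\le s\le\frac12\log N$,
\[
 d_\rho(t_s)\le Ce^{-s}
 \quad\text{and}\quad
 d_\rho(t_{-s})\ge1-Ce^{-2s}.
\]
Consequently, along any sequence of networks with $N\to\infty$ and $C_0$ fixed, the process has cutoff:
\[
 t_{\mix}(\varepsilon)=\frac{\log N}{2\gamma}+O_\varepsilon(1/\gamma).
\]
\end{theorem}

For example, let $\Omega\subset\R^d$ be a nonempty bounded open set. Take $V=\Z^d\cap n\Omega$ with unit rates, and put a reservoir at each outside neighbor. Comparison with the walk on $\Z^d$ gives $e^{-tL}(x,x)\le Ct^{-d/2}$. Also $\gamma\le Cn^{-2}$, because $\Omega$ contains a cube. Hence \eqref{H} holds, and cutoff occurs with no regularity assumption on $\Omega$ or on the boundary temperatures.

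The proof adapts the method that Feng and Paguyo \cite{FP26} used for the twisted Bose--Einstein chain, which builds on the cut-and-paste representation of Crane and Lalley \cite{Cra14,CL13}. Conditionally on a product of random matrices with Dirichlet rows, that chain has independent coordinates, and mean-square contraction of the product bounds the total variation distance. The resulting bound is proportional to the number of particles, so it says nothing about a continuous energy. We condition instead on the time-reversed product, which drives the hidden temperatures of De Masi, Ferrari, and Gabrielli \cite{DFG24}. An explicit change of variables shows that the sites are then almost independent, even from a deterministic initial state.

\subsection{Application to Heat Conduction in a Slab}

Fix $d\ge1$ and $T_0,T_1>0$. The {\em slab} is the network
\[
 V=\{1,\ldots,n-1\}\times(\Z/n\Z)^{d-1},\qquad
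 \partial=\{0,n\}\times(\Z/n\Z)^{d-1},
\]
with nearest-neighbor edges of rate $1$ and with temperatures $T_0$ and $T_1$ on the two faces. Here $\gamma=1-\cos(\pi/n)$, so $t_0\sim d\pi^{-2}n^2\log n$.

Let $\mathsf T(u)=T_0+(T_1-T_0)u$. Let $\Gs$ be the inverse of $-\partial_u^2$ on $[0,1]$ with zero boundary values. On $L^2(0,1)$, define
\[
 \Cs=\mathsf T^2+(T_1-T_0)^2\,\Gs,
 \qquad
 \sigma^2=\ip{\sin\pi u}{\Cs^{-1}\sin\pi u},
\]
where $\mathsf T^2$ acts by multiplication. Finally, let $\Phi$ be the standard normal distribution function, and put
\[
 m(a)=\frac1N\sum_{x\in V}a_x\sin\frac{\pi x_1}{n},
 \qquad
 m_*=\frac{\alpha(T_0+T_1)}{\pi}.
\]

\begin{theorem}\label{thm:profile}
Fix $s\in\R$. On the slab, as $n\to\infty$ and uniformly over $\|a\|_1\le\rho N$,
\[
 \|P_{t_s}(a,\cdot)-\mu\|_{\TV}
 =2\Phi\!\left(\frac{\sigma\,|m(a)-m_*|}{\sqrt\alpha}\,e^{-s}\right)-1+o(1).
\]
Consequently,
\[
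 \lim_{n\to\infty}d_\rho(t_s)
 =2\Phi\!\left(\frac{\sigma\max\{m_*,\rho-m_*\}}{\sqrt\alpha}\,e^{-s}\right)-1.
\]
\end{theorem}

The term $(T_1-T_0)^2\Gs$ is the familiar long-range covariance of the steady state \cite{BGL05}. The theorem shows that it enters the cutoff profile. Replacing $\mu$ by the product measure with the same local temperatures would predict the wrong constant; see Remark~\ref{rem:local}.

\subsection{Outline}

Section~\ref{sec:survey} reviews earlier work, and Section~\ref{sec:prelim} proves two lemmas on Gamma vectors. Section~\ref{sec:rep} gives the matrix representation and describes $\mu$. Theorem~\ref{thm:cutoff} is proved in Section~\ref{sec:mixing}, and Theorem~\ref{thm:profile} in Section~\ref{sec:slab}.

\section{Mixing Times of Exchange Models}\label{sec:survey}

\subsection{Closed Systems}

Without reservoirs, the KMP process is a reversible Gibbs sampler on a simplex. Smith \cite{Smi14} found the order of its mixing time on the complete graph. Caputo, Labb\'e, and Lacoin \cite{CLL20} proved cutoff on the segment for $\alpha\ge1$. Jain and Mizgerd \cite{JM26} proved cutoff, from a coordinate vector, for Kac's walk, whose energies are the mean-field model with $\alpha=1/2$.

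On general graphs, Chen et al.\ \cite{CLQ26} bounded the mixing time by $O(\log N)$ times that of one particle. They use the conditional independence of particles given the forward matrix product, which also appears in \cite{CQS26}. Mean-square estimates of the kind used below go back to work on the averaging process \cite{AL12,QS23}.

\subsection{Exclusion with Reservoirs}

Gantert, Nestoridi, and Schmid \cite{GNS23} conjectured cutoff for symmetric exclusion on a segment with two reservoirs. For equal reservoir densities, Salez \cite{Sal23} characterized cutoff on arbitrary networks, and Gon\c{c}alves, Jara, Marinho, and Menezes \cite{GJMM21} obtained a Gaussian profile on the segment. Tran \cite{Tra23} proved cutoff on the segment for unequal densities. Gaussian profiles for exclusion in higher dimensions are the subject of the preprints \cite{Che21,Che26}. The arguments of Salez and Tran rely on negative dependence, which the KMP process lacks.

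\subsection{KMP with Reservoirs}

The steady state is a mixture of product measures \cite{DFG24,GRT25}. We recall the proof in Corollary~\ref{cor:steady}. Caputo, Quattropani, and Sau \cite{CQS26} showed that the spectral gap of the open system is that of one particle. The gap alone does not bound total variation, since the process is not reversible and $P_t(a,\cdot)$ has a singular part at every time.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Definitions}

Products and quotients of vectors are taken coordinatewise, $\|\cdot\|$ is the Euclidean norm, and $\delta_x$ is a unit vector, with $\delta_w=0$ for $w\in\partial$. Vectors are extended by zero to $\partial$, except for temperature fields, which take the reservoir values. We extend $T$ harmonically to $V$. The letter $\xi$ denotes a vector of independent $\mathrm{Gamma}(\alpha)$ variables. Constants $c,C>0$ depend only on the fixed parameters, and $C_\Lambda$ may also depend on $\Lambda$.

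For an edge $e=(y,z)$ with mark $U$, write
\[
 \nabla f=f_y-f_z,\qquad f_e=\frac{f_y+f_z}2,\qquad
 \bar f=Uf_y+(1-U)f_z=f_e+\frac{2U-1}2\,\nabla f.
\]
Let $\E_U$ denote averaging over $U$. Since $\E(2U-1)^2=1-\kappa$ and $\E\,U(1-U)=\kappa/4$,
\begin{equation}\label{eq:square}
 \overline{f^2}-\bar f^{\,2}=U(1-U)(\nabla f)^2,
 \qquad
 2\,\E_U\bar f^{\,2}=f_y^2+f_z^2-\frac\kappa2(\nabla f)^2.
\end{equation}
The Dirichlet form is $\Dc(f)=\ip f{Lf}=\frac12\sum_ec_e(\nabla f)^2$.

Fix an orthonormal eigenbasis of $L$ containing $\varphi$. Let $\Pi_\Lambda$ be the projection onto the eigenvectors with eigenvalue less than $\Lambda\gamma/\kappa$. Then
\begin{equation}\label{eq:high}
 \kappa\Dc(f)\ge\Lambda\gamma\bigl(\|f\|^2-\|\Pi_\Lambda f\|^2\bigr).
\end{equation}
Under \eqref{H}, there are at most $C_\Lambda$ such eigenvectors $\psi$, and each satisfies $\|\psi\|_\infty^2\le C_\Lambda/N$. Indeed, \eqref{H} says that $\sum_\psi e^{-\lambda_\psi/\gamma}\psi_x^2\le C_0/N$.

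We use the following standard fact about a linear statistic $X_t$ of one of our jump processes. If $e^{\lambda t}X_t$ is a martingale and $X_0$ is deterministic, then
\begin{equation}\label{eq:var}
 \Var X_t=\int_0^te^{-2\lambda(t-r)}\sum_ec_e\,\E\bigl[(\text{jump of $X$ if $e$ rings at time }r)^2\bigr]\,dr.
\end{equation}

\subsection{Auxiliary Results}

\begin{lemma}\label{lem:gamma}
Let $H$ be measurable with $|H|\le1$, and set $\Psi(\vartheta)=\E H(\vartheta\xi)$. Then $\Psi$ is smooth on $(0,\infty)^V$, and
\[
 \partial_x\Psi(\vartheta)=\frac{\E[H(\vartheta\xi)(\xi_x-\alpha)]}{\vartheta_x},
 \qquad
 \|\grad\Psi(\vartheta)\|\le\frac{\sqrt\alpha}{\min_x\vartheta_x}.
\]
Consequently, $\|\law(\vartheta\xi)-\law(\vartheta'\xi)\|_{\TV}\le\sqrt\alpha\,\|\vartheta-\vartheta'\|/c$ whenever $\vartheta,\vartheta'\ge c$.
\end{lemma}

\begin{proof}
Differentiate the Gamma density in its scale. The bound is Bessel's inequality, since the variables $\xi_x-\alpha$ are orthogonal with variance $\alpha$.
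\end{proof}

The next lemma allows the scales to depend weakly on $\xi$ itself.

\begin{lemma}[Change of variables]\label{lem:change}
Let $p\in[c,\infty)^V$, and let $a$ and $k^x$, $x\in V$, be nonnegative vectors. Set
\[
 Y_x=\ip\xi{k^x},\qquad
 g=p+\sum_x\frac{a_xk^x}{1+Y_x},\qquad
 g^*=p+\sum_xa_xk^x.
\]
Then, with $C$ depending only on $\alpha$ and $c$,
\[
 \|\law(g\xi)-\law(g^*\xi)\|_{\TV}\le CQ,
 \qquad Q:=\sum_xa_x\|k^x\|_1\|k^x\|.
\]
\end{lemma}

\begin{proof}
As a function of $\log\xi$, the vector $g\xi$ is the gradient of the strictly convex function
\[
 \ip p\xi+\sum_xa_x\log(1+Y_x).
\]
Hence $\xi\mapsto g\xi$ is injective. The Jacobian matrix of $\log\xi\mapsto\log(g\xi)$ is $I-M$, where
\[
 M_{yz}=\frac{\xi_z}{g_y}\sum_x\frac{a_xk^x_yk^x_z}{(1+Y_x)^2}.
\]
The matrix $M$ is similar to a positive semidefinite matrix. Its entries are nonnegative and its row sums are less than $1$, so its eigenvalues lie in $[0,1)$. Thus $0<\det(I-M)\le1$ and $1-\det(I-M)\le\tr M$. Moreover,
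\[
 \E\tr M\le\frac\alpha c\sum_xa_x\|k^x\|^2\le CQ.
\]

The density of $\log(\vartheta\xi)$ at $\log\eta$ is $\prod_y(\eta_y/\vartheta_y)^\alpha e^{-\eta_y/\vartheta_y}/\Gamma(\alpha)$. Put $r=1-g/g^*$. At the point $g\xi$, the ratio of the density of $\law(g^*\xi)$ to that of $\law(g\xi)$ is therefore $e^{-\ell}\det(I-M)$, where
\[
 \ell=\sum_y(\alpha-\xi_y)r_y+\alpha\sum_y\bigl(-\log(1-r_y)-r_y\bigr).
\]
It follows that the total variation distance is
\[
 \E\bigl(1-e^{-\ell}\det(I-M)\bigr)_+\le\E|\ell|+\E\tr M.
\]

Let $\epsilon_x=Y_x/(1+Y_x)$. Then $g^*-g=\sum_xa_x\epsilon_xk^x$ and $\E\epsilon_x^2\le\alpha(\alpha+1)\|k^x\|_1^2$. The first sum in $\ell$ equals
\[
 \sum_xa_x\epsilon_x\sum_y(\alpha-\xi_y)\frac{k^x_y}{g^*_y}.
\]
Since $g^*$ is deterministic, Cauchy--Schwarz bounds its expected absolute value by $CQ$. For the second sum, use
\[
 0\le-\log(1-r_y)-r_y\le\frac{r_y^2}{1-r_y}\le\frac{(g_y^*-g_y)^2}{c^2}.
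\]
By Minkowski's inequality, $\E\|g^*-g\|^2\le CQ^2$. The distance is thus at most $C(Q+Q^2)$. It is also at most $1$, which gives the claim.
\end{proof}

\section{The Boundary-Driven KMP Process}\label{sec:rep}

\subsection{Dirichlet Product Representation}

For $e=(y,z)$, let $S(e,U)$ be the $V\times V$ identity matrix with each row indexed by $e\cap V$ replaced by $U\delta_y+(1-U)\delta_z$. Let $e_1,\ldots,e_m$ be the edges that ring during $[0,t]$, with marks $U_i$, and with Gamma variables $G_i$ on the boundary edges. Set
\[
 R_t=S(e_1,U_1)\cdots S(e_m,U_m).
\]
If $\eta^0_t$ denotes the process started from zero, then $\eta_t=aR_t+\eta_t^0$.

The same matrices act on column vectors. The {\em hidden process} $(\theta_t)$ replaces $\theta_x$ by $\bar\theta$ at each $x\in e\cap V$ when $e$ rings, with $\theta=T$ on $\partial$. Its drift is $-L(\theta-T)$, and its jump is
\begin{equation}\label{eq:jump}
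 J=\bigl(U\delta_z-(1-U)\delta_y\bigr)\nabla\theta,
 \qquad \|J\|_1\le|\nabla\theta|.
\end{equation}

Let $(\xi_t)$ be the KMP process with all reservoirs at temperature $1$, driven by the same clocks, $U_i$, and $G_i$, and started from an independent copy $\xi_0$ of $\xi$. For this process, let $\hat U_i$ be the value of $\xi_y/(\xi_y+\xi_z)$ just before the $i$th exchange. Let $O_i$ be the energy discarded at that exchange, if any. Let $\Gc$ be generated by the clocks, the $\hat U_i$, and the $O_i$. Define
\[
 \Theta_t=S(e_m,\hat U_m)\cdots S(e_1,\hat U_1),
\]
and let $\theta^0_t$ be the hidden process started from zero and driven by the $\hat U_i$.

\begin{proposition}[Dirichlet product representation]\label{prop:rep}
Fix $t\ge0$.
\begin{enumerate}[label=(\roman*)]
\item Given the clocks, the $\hat U_i$ are independent $\mathrm{Beta}(\alpha,\alpha)$ variables. The vector $\xi_t$ is a copy of $\xi$ independent of $\Gc$.
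\item We have $\eta_t=\xi_t\bigl(\theta_t^0+\Theta_t(a/\xi_0)\bigr)$ and $\xi_0(x)R_t(x,y)=\xi_t(y)\Theta_t(y,x)$.
\item The vector $\omega=\xi_0-\xi_t\Theta_t$, where $\xi_t$ is read as a row, is nonnegative and $\Gc$-measurable.
\item The matrices $R_t$ and $\Theta_t$ have the same law, and $\E\|\delta_xR_t\|^2=\E\|\Theta_t\delta_x\|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Regard each $G_i$ as the initial energy of an extra site that takes part only in the $i$th exchange. That exchange maps $(\xi_y,\xi_z,U_i)$ to
\[
 \bigl(U_i(\xi_y+\xi_z),\ (1-U_i)(\xi_y+\xi_z),\ \hat U_i\bigr).
\]
The sum and the ratio of two independent Gamma variables are independent, so this map preserves the product of two Gamma laws and a Beta law. Compose these maps, conditionally on the clocks.

(ii) An exchange gives the ratio $\eta/\xi$ the value $(\eta_y+\eta_z)/(\xi_y+\xi_z)$ at both endpoints. This is the average of the two old ratios with weights $\hat U_i$ and $1-\hat U_i$, and the ratio at a reservoir $w$ is $T(w)$. So $\eta/\xi$ follows the hidden dynamics, which proves the first identity. The second follows by comparing the coefficients of $a_x$.

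(iii) The energies before the $i$th exchange are $(\hat U_i,1-\hat U_i)$ times the total after it, including $O_i$. Undoing all exchanges writes $\xi_0$ as $\xi_t\Theta_t$ plus a nonnegative $\Gc$-measurable combination of the $O_i$.

(iv) Given $m$, both matrices are products of $m$ independent factors with the same law. For the last identity, square the second identity in (ii), sum over $y$, and take expectations. Here $\xi_0$ is independent of $R_t$, and $\xi_t$ is independent of $\Theta_t$.
\end{proof}

\subsection{The Stationary Distribution}

\begin{corollary}[\cite{DFG24,GRT25}]\label{cor:steady}
The hidden process has a unique stationary law $\nu$, supported in $[T_-,T_+]^V$. The unique stationary law of the KMP process is $\mu=\law(\theta\xi)$, where $\theta\sim\nu$ is independent of $\xi$.
\end{corollary}

\begin{proof}
The hidden process is Feller and preserves the compact cube $[T_-,T_+]^V$, so $\nu$ exists. Proposition~\ref{prop:rep}(i)--(ii), with $a=\theta\xi_0$, shows that $\mu$ is stationary. The matrices $\Theta_t$ and $R_t$ are nonnegative with mean $e^{-tL}\to0$. Hence two copies of either process, driven by the same noise, approach each other in probability. This gives uniqueness.
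\end{proof}

For a deterministic vector $h$ with $\|h\|_\infty\le T_-/2$, define the {\em shifted steady state}
\[
 \mu_h=\law\bigl((\theta+h)\xi\bigr).
\]
By Lemma~\ref{lem:gamma},
\begin{equation}\label{eq:lip}
 \|\mu_h-\mu_{h'}\|_{\TV}\le C\|h-h'\|.
\end{equation}

\section{Mixing Bounds}\label{sec:mixing}

\subsection{Mean-Square Contraction}

Set $A_*(t)=\max_x\E\|\Theta_t\delta_x\|^2$ and $\tau=\gamma^{-1}\log N$.

\begin{lemma}[Mean-square contraction]\label{lem:contract}
On every network, $A_*(t)\le e^{-\kappa\gamma t}$. Suppose that \eqref{H} holds, and fix $\Lambda\ge4$. Then for all large $N$, all $t\le\tau$, and all $w_0\in\R^V$,
\begin{align}
 A_*(t)&\le e^{-\Lambda\gamma t}+C_\Lambda e^{-2\gamma t}/N,\label{eq:sharp}\\
 \Var\ip\varphi{\Theta_tw_0}&\le Ce^{-2\gamma t}\|w_0\|^2\,\frac{\log N}N.\label{eq:firstmode}
\end{align}
\end{lemma}

\begin{proof}
The process $w_t=\Theta_tw_0$ is the hidden process with zero boundary values. Put $A(t)=\E\|w_t\|^2$ and $B(t)=\E\|\Pi_\Lambda w_t\|^2$. An update replaces $w_y^2+w_z^2$ by at most $2\bar w^2$. So \eqref{eq:square} and \eqref{eq:high} give
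\begin{equation}\label{eq:energy}
 A'(t)\le-\kappa\,\E\Dc(w_t)\le-\Lambda\gamma\bigl(A(t)-B(t)\bigr).
\end{equation}
The first inequality and $\Dc(w)\ge\gamma\|w\|^2$ prove the general bound.

Now assume \eqref{H}. For an eigenvector $\psi$ in the range of $\Pi_\Lambda$, with eigenvalue $\lambda$, \eqref{eq:var} and \eqref{eq:jump} give
\begin{equation}\label{eq:mode}
 \E\ip\psi{w_t}=e^{-\lambda t}\ip\psi{w_0},
 \qquad
 \Var\ip\psi{w_t}\le\frac{C_\Lambda}N\int_0^te^{-2\lambda(t-r)}\E\Dc(w_r)\,dr.
\end{equation}
Let $M=\sup_{t\le\tau}e^{2\gamma t}B(t)$. Integrating \eqref{eq:energy} yields
\begin{equation}\label{eq:AM}
 A(t)\le A(0)e^{-\Lambda\gamma t}+2Me^{-2\gamma t}\qquad(t\le\tau).
\end{equation}
Integration by parts then gives
\begin{equation}\label{eq:diss}
 \kappa\int_0^te^{2\gamma r}\E\Dc(w_r)\,dr
 \le A(0)+2\gamma\int_0^te^{2\gamma r}A(r)\,dr
 \le2A(0)+4M\log N.
\end{equation}
Summing \eqref{eq:mode} over $\psi$, we obtain
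\[
 M\le\|\Pi_\Lambda w_0\|^2+\frac{C_\Lambda}N\bigl(A(0)+M\log N\bigr).
\]
For large $N$ the last term can be absorbed, so $M\le2\|\Pi_\Lambda w_0\|^2+C_\Lambda\|w_0\|^2/N$. If $w_0=\delta_x$, then $M\le C_\Lambda/N$, and \eqref{eq:AM} gives \eqref{eq:sharp}. For general $w_0$, take $\Lambda=4$. Then $M\le C\|w_0\|^2$, and \eqref{eq:firstmode} follows from \eqref{eq:mode} and \eqref{eq:diss}.
\end{proof}

\subsection{Total-Variation Upper Bounds}

Fix $t$. Let $\theta_0\sim\nu$ be independent of everything else, and adjoin it to $\Gc$. Then $\theta_t=\theta_t^0+\Theta_t\theta_0$ is $\Gc$-measurable and has law $\nu$. Put $k^x=\Theta_t\delta_x/\omega_x$ if $\omega_x>0$, and $k^x=0$ otherwise. Define the event
\[
 \Bc=\bigl\{\omega_x>0\text{ and }\alpha\|k^x\|_1\le1\text{ for all }x\bigr\}
 \cap\bigl\{\|\Theta_t\one\|_\infty\le T_-/(2T_+)\bigr\}\in\Gc.
\]
Write $Y_x=\ip{\xi_t}{k^x}$. When $\omega_x>0$, Proposition~\ref{prop:rep} gives
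\begin{equation}\label{eq:k}
 \xi_0(x)=\omega_x(1+Y_x),\qquad
 R_t(x,y)=\frac{\xi_t(y)k^x_y}{1+Y_x}.
\end{equation}

\begin{proposition}\label{prop:reduce}
On every network,
\begin{equation}\label{eq:good}
 \P(\Bc^c)\le C\,\P(\|\Theta_t\one\|_\infty\ge c),
 \qquad
 \E\bigl[\|k^x\|^2;\Bc\bigr]\le CA_*(t).
\end{equation}
Moreover, if $\|h\|_\infty\le T_-/2$, then
\begin{equation}\label{eq:reduce}
 \|P_t(a,\cdot)-\mu_h\|_{\TV}
 \le\P(\Bc^c)+C\sqrt N\,\|a\|_1A_*(t)
 +C\,\E\Bigl[\Bigl\|\sum_xa_xk^x-\Theta_t\theta_0-h\Bigr\|;\Bc\Bigr].
\end{equation}
Consequently,
\begin{equation}\label{eq:upper}
 \|P_t(a,\cdot)-\mu\|_{\TV}\le C(N+\|a\|_1)\sqrt{A_*(t)}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the first condition defining $\Bc$ fails, and choose an offending site $x$ in a $\Gc$-measurable way. If $\omega_x=0$, then $(R_t\one)_x=1$. Otherwise $(R_t\one)_x=Y_x/(1+Y_x)$ and $\E[Y_x\mid\Gc]>1$. Since $\E[Y_x^2\mid\Gc]\le(1+\alpha^{-1})\E[Y_x\mid\Gc]^2$, the Paley--Zygmund inequality shows that $(R_t\one)_x\ge1/3$ with conditional probability at least $\alpha/(4\alpha+4)$. The matrices $R_t$ and $\Theta_t$ have the same law, so the first bound in \eqref{eq:good} follows.

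On $\Bc$ we have $\E[1+Y_x\mid\Gc]\le2$. By Cauchy--Schwarz,
\[
 \E\Bigl[\frac{\xi_t(y)}{1+Y_x}\Bigm|\Gc\Bigr]\ge\frac12\bigl(\E\sqrt{\xi_y}\bigr)^2.
\]
Thus \eqref{eq:k} gives $\E[R_t(x,y)^2\mid\Gc]\ge c(k^x_y)^2$ on $\Bc$. Summing over $y$ and using Proposition~\ref{prop:rep}(iv) proves the second bound.

On $\Bc$ we also have $\theta_t^0=\theta_t-\Theta_t\theta_0\ge T_-/2$ and
\[
 \eta_t=\xi_t\Bigl(\theta_t^0+\sum_x\frac{a_xk^x}{1+Y_x}\Bigr).
\]
Condition on $\Gc$ and apply Lemma~\ref{lem:change} with $p=\theta_t^0$, using $Q\le\sqrt N\sum_xa_x\|k^x\|^2$. Then use Lemma~\ref{lem:gamma} to replace the scale vector $\theta_t^0+\sum_xa_xk^x$ by $\theta_t+h$. Averaging over $\Gc$ gives \eqref{eq:reduce}.

Finally, take $h=0$. We may assume $NA_*(t)\le1$, since \eqref{eq:upper} is otherwise trivial. Both $\E\|\Theta_t\one\|$ and $\E\|\Theta_t\theta_0\|$ are at most $CN\sqrt{A_*(t)}$. Together with \eqref{eq:good}, this bounds each term of \eqref{eq:reduce} by $C(N+\|a\|_1)\sqrt{A_*(t)}$.
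\end{proof}

\subsection{Lower Bounds}

We use the first eigenvector as a distinguishing statistic, following Wilson \cite{Wil04}. The variance bound requires no information about the temperature gradient.

\begin{proposition}\label{prop:lower}
On every network, $\|P_t(0,\cdot)-\mu\|_{\TV}\ge1-Ce^{2\gamma t}\|\varphi\|_\infty^2$.
\end{proposition}

\begin{proof}
Write $\theta=\theta^0$, which stays in $[0,T_+]^V$. Put
\[
 B(t)=\E\sum_x\varphi_x^2\theta_t(x)^2\in[0,T_+^2],
 \qquad
 Q(t)=\sum_ec_e(\varphi_y^2+\varphi_z^2)\,\E(\nabla\theta_t)^2.
\]
By \eqref{eq:square}, the mean change of $\sum_x\varphi_x^2\theta_x^2$ when $e$ rings is
\[
 -\frac\kappa4(\varphi_y^2+\varphi_z^2)(\nabla\theta)^2-\frac12\nabla(\varphi^2)\,\nabla(\theta^2)
 \le-\frac\kappa8(\varphi_y^2+\varphi_z^2)(\nabla\theta)^2+C(\nabla\varphi)^2.
\]
Hence $B'\le-\kappa Q/8+C\gamma$. By \eqref{eq:var}, \eqref{eq:jump}, and integration by parts,
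\[
 \Var\ip\varphi{\theta_t}\le\int_0^te^{-2\gamma(t-r)}Q(r)\,dr\le C.
\]
Since $\eta_t^0=\theta_t\xi_t$ with independent factors, $\ip\varphi{\eta_t^0}$ has variance at most $C$ and mean $\alpha\ip\varphi T(1-e^{-\gamma t})$. Letting $t\to\infty$ gives the corresponding statements under $\mu$. The two means differ by
\[
 \alpha e^{-\gamma t}\ip\varphi T\ge\alpha T_-e^{-\gamma t}/\|\varphi\|_\infty,
\]
because $\varphi\ge0$ and $\|\varphi\|=1$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
The bound on arbitrary networks follows from \eqref{eq:upper} and Lemma~\ref{lem:contract}. Under \eqref{H}, inequality \eqref{eq:sharp} with $\Lambda=4$ gives $A_*(t_s)\le Ce^{-2s}N^{-2}$ for $0\le s\le\frac12\log N$. So $d_\rho(t_s)\le Ce^{-s}$ by \eqref{eq:upper}. The lower bound follows from Proposition~\ref{prop:lower} and $\|\varphi\|_\infty^2\le C/N$. Since $d_\rho$ is nonincreasing, these bounds give the mixing time.
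\end{proof}

\section{Application to Heat Conduction in a Slab}\label{sec:slab}

We first show that $P_{t_s}(a,\cdot)$ is close to a shifted steady state. We then compute the distance between that state and $\mu$. Throughout, $s$ is fixed and $n\to\infty$.

Orient the edges in the positive coordinate directions, and call those in the first direction {\em longitudinal}. Put $\beta=(T_1-T_0)/n$. Then $T(x)=\mathsf T(x_1/n)$, and $\nabla T$ equals $-\beta$ on longitudinal edges and $0$ on the others.

The eigenvectors of $L$ are products of $\sin(\pi jx_1/n)$ with real Fourier modes in the other coordinates. The following facts can be read off from this basis.
\begin{itemize}
\item Condition \eqref{H} holds, $\gamma\asymp n^{-2}$, and $\varphi_x=\sqrt2\,n^{-d/2}\sin(\pi x_1/n)$.
\item Every other eigenvalue is at least $1-\cos(2\pi/n)\ge3\gamma$.
\item Each basis vector $\psi$ in the range of $\Pi_\Lambda$ has $|\nabla\psi|\le C_\Lambda N^{-1/2}n^{-1}$ on all edges.
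\end{itemize}

\subsection{Fluctuations of the Hidden Temperature}

Let $\theta\sim\nu$ and $v=\theta-T$, so that $v$ is bounded and vanishes on $\partial$. When $e=(y,z)$ rings, the new values of $v$ are
\begin{equation}\label{eq:vprime}
 v_y'=\bar v-(1-U)\nabla T,\qquad v_z'=\bar v+U\nabla T.
\end{equation}
We use these formulas also at a reservoir, where the value is then discarded.

\begin{lemma}\label{lem:fluct}
We have $\E\sum_e(\nabla v)^2\le CN\gamma$ and $\E\|v\|^2=o(N)$. Also $\E\ip\psi v^2\le C_\Lambda$ for each basis vector $\psi$ in the range of $\Pi_\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:vprime},
\begin{equation}\label{eq:vsum}
 \E_U\bigl[v_y'^2+v_z'^2-2\bar v^2\bigr]=(1-\kappa)\nabla T\,\nabla v+\Bigl(1-\frac\kappa2\Bigr)(\nabla T)^2.
\end{equation}
Discarding a value can only decrease $\|v\|^2$. Stationarity and \eqref{eq:square} therefore give
\[
 \frac\kappa2\,\E\sum_e(\nabla v)^2\le(1-\kappa)\,\E\sum_e\nabla T\,\nabla v+\sum_e(\nabla T)^2.
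\]
The middle sum telescopes to zero, and the last is at most $CN\gamma$. This proves the first claim.

If $\psi$ has eigenvalue $\lambda$, stationarity and \eqref{eq:jump} give
\[
 2\lambda\,\E\ip\psi v^2=\sum_e\E\ip\psi J^2\le\frac{C_\Lambda}N\,\E\sum_e(\nabla\theta)^2\le C_\Lambda\gamma.
\]
Now \eqref{eq:high} gives $\E\|v\|^2\le C_\Lambda+CN/\Lambda$ for every $\Lambda$.
\end{proof}

\subsection{Relaxation to a Shifted Steady State}

Write $w^\perp=w-\ip\varphi w\varphi$.

\begin{lemma}\label{lem:onemode}
At time $t=t_s$, uniformly in $x$,
\[
 \E\|\Theta_t\delta_x\|^2=O(N^{-2}),\qquad
 \E\|(\Theta_t\delta_x)^\perp\|^2=o(N^{-2}),\qquad
 \Var\ip{\delta_xR_t}\varphi=o(N^{-2}).
\]
\end{lemma}

\begin{proof}
Use the notation of the proof of Lemma~\ref{lem:contract}, with $w_0=\delta_x$. Put $q(t)=e^{-6\gamma t}+e^{-2\gamma t}/N$. By \eqref{eq:sharp} with $\Lambda=6$, we have $A\le Cq$ on $[0,\tau]$. Since $q(t_s)\asymp N^{-2}$, the first claim follows.

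Fix $\Lambda\ge12$. Let $A_1(t)=\E\ip\varphi{w_t}^2$ and $A^\perp=A-A_1$. Since $e^{\gamma t}\ip\varphi{w_t}$ is a martingale, $A_1'\ge-2\gamma A_1\ge-2\gamma A$. Thus \eqref{eq:energy} gives
\[
 (A^\perp)'\le-\Lambda\gamma A^\perp+\Lambda\gamma(B-A_1)+2\gamma A.
\]
The function $e^{6\gamma r}q(r)$ is increasing. Integrating the first inequality of \eqref{eq:energy} by parts, we get
\[
 \kappa\int_0^te^{-6\gamma(t-r)}\E\Dc(w_r)\,dr
 \le e^{-6\gamma t}+6\gamma\int_0^te^{-6\gamma(t-r)}A(r)\,dr
 \le Cq(t)\log N.
\]
The eigenvalues contributing to $B-A_1$ are at least $3\gamma$, so \eqref{eq:mode} gives $B-A_1\le C_\Lambda q\log N/N$. Therefore
\[
 A^\perp(t)\le e^{-\Lambda\gamma t}+\Bigl(C+\frac{C_\Lambda\log N}N\Bigr)\frac{q(t)}{\Lambda-6}.
\]
Take $t=t_s$, and let $n\to\infty$ and then $\Lambda\to\infty$. This proves the second claim.

For the third, let $\zeta_t=\delta_xR_t$. Then $e^{\gamma t}\ip{\zeta_t}\varphi$ is a martingale, and the jump of $\ip{\zeta_t}\varphi$ at $e$ is at most $(\zeta_y+\zeta_z)|\nabla\varphi|$ in absolute value. By \eqref{eq:var}, Proposition~\ref{prop:rep}(iv), and \eqref{eq:sharp},
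\[
 \Var\ip{\zeta_t}\varphi
 \le\frac{C\gamma}Ne^{-2\gamma t}\int_0^te^{2\gamma r}A(r)\,dr
 \le\frac CNe^{-2\gamma t}\Bigl(\frac1{\Lambda-2}+\frac{C_\Lambda\log N}N\Bigr).
\]
Take the same limits as before.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $t=t_s$ and $h=e^{-\gamma t}\ip{a/\alpha-T}\varphi\,\varphi$. Then $\|P_t(a,\cdot)-\mu_h\|_{\TV}\to0$, uniformly over $\|a\|_1\le\rho N$.
\end{proposition}

\begin{proof}
We have $\|h\|_\infty=O(N^{-1/2})$, so \eqref{eq:reduce} applies. Its middle term is $O(N^{-1/2})$. By Lemma~\ref{lem:onemode} and Minkowski's inequality, $\E\|\Theta_t\one\|^2=O(1)$ and $\E\|(\Theta_t\one)^\perp\|^2=o(1)$. Since $\|\varphi\|_\infty\to0$, it follows that $\|\Theta_t\one\|_\infty\to0$ in probability. Hence $\P(\Bc^c)\to0$.

In the same way, $\E\|(\Theta_t\theta_0)^\perp\|^2\to0$. By \eqref{eq:firstmode} and Lemma~\ref{lem:fluct}, $\ip\varphi{\Theta_t\theta_0}-e^{-\gamma t}\ip\varphi T\to0$ in $L^2$. It therefore remains to prove that
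\begin{equation}\label{eq:kx}
 \max_x\ N\,\E\bigl[\|k^x-\alpha^{-1}e^{-\gamma t}\varphi_x\varphi\|;\Bc\bigr]\to0.
\end{equation}

Fix any sequence of sites $x=x_n$, and work on $\Bc$. By \eqref{eq:good}, $N\|k^x\|$ is bounded in $L^2$, and $Ne^{-\gamma t}\varphi_x$ is bounded. So it suffices to prove convergence in probability in \eqref{eq:kx}. First, $\E[Y_x\mid\Gc]\le\alpha\sqrt N\|k^x\|$, so $Y_x\to0$ in probability. By \eqref{eq:k},
\[
 k^x=\frac{1+Y_x}{\xi_0(x)}\,\Theta_t\delta_x.
\]
The variable $\xi_0(x)$ has a fixed Gamma law, so Lemma~\ref{lem:onemode} gives $N\|(k^x)^\perp\|\to0$ in probability. Next, again by \eqref{eq:k},
\[
 (1+Y_x)\ip{\delta_xR_t}\varphi=\alpha\ip\varphi{k^x}+\sum_y(\xi_t(y)-\alpha)\varphi_yk^x_y.
\]
The last sum has conditional variance at most $C\|k^x\|^2/N$. The variable $\ip{\delta_xR_t}\varphi$ has mean $e^{-\gamma t}\varphi_x$ and variance $o(N^{-2})$. Hence $N(\alpha\ip\varphi{k^x}-e^{-\gamma t}\varphi_x)\to0$ in probability, which proves \eqref{eq:kx}.
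\end{proof}

\subsection{Integration by Parts in the Steady State}

Fix a finite linear combination $F$ of the functions $\sin\pi ju$, $j\ge1$, and set
\[
 f_x=n^{-d/2}F(x_1/n),\qquad g=\beta^2(2L)^{-1}f.
\]
Constants may now depend on $F$.

There is no formula for $\nu$. The next proposition shows that $\nu$ nevertheless satisfies an approximate Gaussian integration by parts formula. As in Bismut's approach to the Malliavin calculus \cite{Bis81}, we differentiate with respect to the driving noise. The resulting response is forced by squared gradients, for which we have only a first moment bound. We remove that forcing by adding a multiple of $v^2$ and using the first identity in \eqref{eq:square}.

\begin{proposition}\label{prop:ibp}
Let $\Psi$ be continuously differentiable near $[T_-,T_+]^V$, with $|\Psi|\le1$ and $\|\grad\Psi\|\le1$ on that cube. Then, uniformly in $\Psi$,
\[
 \E\ip{\grad\Psi(\theta)}g=\alpha\,\E\bigl[\Psi(\theta)\ip fv\bigr]+o(1).
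\]
\end{proposition}

\begin{proof}
Run the stationary hidden process for $r\in[-\tau,0]$, and put $f(r)=e^{rL}f$ and $g(r)=e^{rL}g$. We suppress $r$ in formulas describing one update. With $\epsilon=e^{\gamma r}N^{-1/2}n^{-1}$, we have
\[
 |f|\le Cn\epsilon,\qquad|\nabla f|\le C\epsilon,\qquad N\epsilon^2\le C\gamma e^{2\gamma r},
\]
and the second differences of $f$ are at most $C\epsilon/n$.

\smallskip\noindent
{\em Step 1: an exact identity.} Let $\mathcal M$ be the sum, over all updates in $[-\tau,0]$, of $(2U-1)f_e\nabla\theta$, where $\nabla\theta$ is evaluated just before the update. The process $\ip{f(r)}{v(r)}$ is a martingale, with jumps
\[
 \ip fJ=(2U-1)f_e\nabla\theta-\tfrac12\nabla f\,\nabla\theta.
\]
The first term has mean zero under $\E_U$. By Lemma~\ref{lem:fluct}, the compensated sum of the second terms has variance at most $C\int\epsilon^2N\gamma\,dr\le C\gamma$. The initial value $\ip{f(-\tau)}{v(-\tau)}$ tends to zero in $L^2$ by the same lemma. Hence
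\begin{equation}\label{eq:M}
 \E\bigl(\mathcal M-\ip f{v(0)}\bigr)^2\to0.
\end{equation}

Define $Z(r)$ by $Z(-\tau)=0$ and the update rule
\[
 Z_x'=\bar Z+U(1-U)f_e(\nabla\theta)^2\qquad(x\in e\cap V).
\]
Then $Z(0)$ is the sum, over all updates, of $U(1-U)f_e\nabla\theta\cdot\partial\theta(0)/\partial U$. For $H\in C^1[0,1]$, the Beta density satisfies
\[
 \E[U(1-U)H'(U)]=\alpha\,\E[(2U-1)H(U)].
\]
Condition on the clocks and on $\theta(-\tau)$, and apply this identity to each mark. The factor $f_e\nabla\theta$ does not depend on the mark of its own update, so
\begin{equation}\label{eq:exact}
 \E\ip{\grad\Psi(\theta(0))}{Z(0)}=\alpha\,\E[\Psi(\theta(0))\mathcal M].
\end{equation}
By \eqref{eq:M} and \eqref{eq:exact}, it suffices to show that $\E\|Z(0)-g\|^2\to0$. Set
\[
 W(r)=Z(r)+f(r)v(r)^2.
\]
Since $\E\|fv^2\|^2\le CN^{-1}\E\|v\|^2\to0$, it is enough to prove that $\E\|W(0)-g\|^2\to0$.

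\smallskip\noindent
{\em Step 2: the dynamics of $W$.} Between updates, $\partial_rW=(Lf)v^2$. At an update, $W'_x=\bar W+\chi_x$ for $x\in e\cap V$, where
\[
 \chi_x=U(1-U)f_e(\nabla\theta)^2+f_xv_x'^2-\overline{fv^2}.
\]
We define $\chi_x$ by this formula at both endpoints. By \eqref{eq:square},
\[
 \chi_x=f_e\Bigl[U(1-U)\bigl((\nabla\theta)^2-(\nabla v)^2\bigr)+v_x'^2-\bar v^2\Bigr]
 +\frac{\nabla f}2\Bigl[\pm v_x'^2-Uv_y^2+(1-U)v_z^2\Bigr],
\]
with the plus sign for $x=y$ and the minus sign for $x=z$. Let $b_e=|v_y|+|v_z|+1/n$, which is bounded. We have
\[
 (\nabla\theta)^2-(\nabla v)^2=\nabla T(2\nabla v+\nabla T),\qquad v_y'-v_z'=-\nabla T.
\]
Together with \eqref{eq:vprime} and \eqref{eq:vsum}, these identities give
\begin{gather}
 |\chi_x|\le C\epsilon b_e,\label{eq:chi1}\\
 \E_U(\chi_y+\chi_z)=f_e(\nabla T)^2+f_e\nabla T\,\nabla v-\tfrac12\nabla f\,\nabla(v^2)+O(\epsilon b_e/n).\label{eq:chi2}
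\end{gather}
In particular, $|\E_U(\chi_y+\chi_z)|\le C\epsilon(|\nabla v|+1/n)$.

\smallskip\noindent
{\em Step 3: an energy bound.} Let $A(r)=\E\|W(r)\|^2$. An update replaces $W_y^2+W_z^2$ by at most $(\bar W+\chi_y)^2+(\bar W+\chi_z)^2$. By \eqref{eq:square}, the mean change is at most
\[
 -\frac\kappa2(\nabla W)^2+2W_e\,\E_U(\chi_y+\chi_z)+C\epsilon|\nabla W|+C\epsilon^2.
\]
Sum over $e$ and take expectations. By Cauchy--Schwarz and Lemma~\ref{lem:fluct}, the second term contributes at most $C\gamma e^{\gamma r}\sqrt A$. The evolution between updates obeys the same bound. Using $\gamma A\le\E\Dc(W)$ and Young's inequality, we obtain
\begin{equation}\label{eq:Wenergy}
 A'(r)\le-\frac\kappa2\,\E\Dc(W(r))+C\gamma e^{2\gamma r}.
\end{equation}
Since $A(-\tau)\le CN^{-2}$, it follows that $\int_{-\tau}^0\E\Dc(W(r))\,dr\le C$.

\smallskip\noindent
{\em Step 4: the low modes.} Fix $\Lambda$ and a basis vector $\psi$ in the range of $\Pi_\Lambda$, with eigenvalue $\lambda$. Constants in this step may depend on $\Lambda$. The drift of $\ip\psi W$ is
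\[
 -\lambda\ip\psi W+\ip\psi{(Lf)v^2}
 +\sum_e\E_U\Bigl[\psi_e(\chi_y+\chi_z)+\tfrac12\nabla\psi\,(\chi_y-\chi_z)\Bigr].
\]
Let $b=N^{-1}\sum_eb_e$. Then $b\ge1/n$, and $\E b^2\to0$ by Lemma~\ref{lem:fluct}.

Insert \eqref{eq:chi2} into the drift. Its first term contributes $\beta^2\ip\psi f+O(\gamma e^{\gamma r}/n)$. Its next two terms vanish off the longitudinal edges, and we sum them by parts along each longitudinal line. There are no boundary terms, since $v=0$ on $\partial$. The coefficients $\psi_ef_e\nabla T$ and $\psi_e\nabla f$ change by $O(\gamma e^{\gamma r}/N)$ from one edge to the next, so these two terms contribute $O(\gamma e^{\gamma r}b)$. The error term in \eqref{eq:chi2}, the term $\ip\psi{(Lf)v^2}$, and, by \eqref{eq:chi1}, the term containing $\nabla\psi$ obey the same bound. Thus the drift equals
\[
 -\lambda\ip\psi W+\beta^2\ip\psi f+O(\gamma e^{\gamma r}b).
\]
On the other hand, $\partial_rg=Lg=-Lg+\beta^2f$. So $\ip\psi{g(r)}$ solves the same equation without the error term, and the initial values differ by $O(1/N)$.

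The jumps of $\ip\psi W$ are at most $CN^{-1/2}(|\nabla W|+\epsilon)$. By Step 3, its martingale part has total variance $O(1/N)$. Variation of constants now gives
\begin{equation}\label{eq:low}
 \sup_{-\tau\le r\le0}\E\ip\psi{W(r)-g(r)}^2\le C\bigl(\E b^2+N^{-1}\bigr)\to0.
\end{equation}

\smallskip\noindent
{\em Step 5: the high modes.} Take $\Lambda$ large enough that $\Pi_\Lambda g=g$ for all large $n$. Since $\|g(r)\|\le\|g\|\le C$, \eqref{eq:low} gives
\[
 \sup_r\E\|\Pi_\Lambda W(r)\|^2\le\|g\|^2+o(1),
 \qquad
 \E\ip{W(0)}g=\|g\|^2+o(1).
\]
By \eqref{eq:Wenergy} and \eqref{eq:high},
\[
 A'\le-\tfrac12\Lambda\gamma\bigl(A-\|g\|^2-o(1)\bigr)+C\gamma,
\]
where $C$ does not depend on $\Lambda$. Hence $A(0)\le\|g\|^2+C/\Lambda+o(1)$, and so $\E\|W(0)-g\|^2\le C/\Lambda+o(1)$. Letting $\Lambda\to\infty$ completes the proof.
\end{proof}

\subsection{The Limit Profile}

The following argument is a form of Le Cam's local asymptotic normality. It identifies the likelihood ratio and its limiting law at the same time.

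\begin{proposition}\label{prop:lan}
If $c_n\to c_\infty\in\R$, then
\[
 \|\mu_{c_n\varphi}-\mu\|_{\TV}\to2\Phi\bigl(|c_\infty|\,\sigma\sqrt{\alpha/2}\bigr)-1.
\]
\end{proposition}

\begin{proof}
Let $F,f,g$ be as above, and set
\[
 h=T^2f+g,\qquad X(\eta)=\ip f{\eta-\alpha T},\qquad I_n=\alpha\ip fh.
\]
For fixed $j$, we have $\beta^2/(2-2\cos(\pi j/n))\to(T_1-T_0)^2/(\pi j)^2$. Hence $n^{d/2}h_x-(\Cs F)(x_1/n)\to0$ uniformly in $x$, and $I_n\to I:=\alpha\ip F{\Cs F}$.

For $\lambda\in[0,1]$, put $\vartheta=\theta+\lambda h$, so that $\mu_{\lambda h}=\law(\vartheta\xi)$. Observe that
\begin{equation}\label{eq:X}
 X(\vartheta\xi)-\lambda I_n=\ip{f\vartheta}{\xi-\alpha}+\alpha\ip fv.
\end{equation}
By Lemma~\ref{lem:fluct}, it follows that $\mu_{\lambda h}(X^2)\le C$.

Let $|H|\le1$, and let $\Psi(\theta)$ be the average of $H((\theta+\lambda h)\xi)$ over $\xi$. Then
\[
 \frac d{d\lambda}\mu_{\lambda h}(H)=\E\ip{\grad\Psi}{T^2f}+\E\ip{\grad\Psi}g.
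\]
By Lemma~\ref{lem:gamma}, the first term equals $\E[H\ip{T^2f/\vartheta}{\xi-\alpha}]$. Replacing $T^2f/\vartheta$ by $f\vartheta$ changes it by at most $CN^{-1/2}\E\|\vartheta-T\|=o(1)$. By Lemma~\ref{lem:gamma} and Proposition~\ref{prop:ibp}, the second term equals $\alpha\,\E[H\ip fv]+o(1)$. Thus \eqref{eq:X} gives
\begin{equation}\label{eq:ode}
 \frac d{d\lambda}\mu_{\lambda h}(H)=\mu_{\lambda h}\bigl(H(X-\lambda I_n)\bigr)+o(1),
\end{equation}
uniformly in $\lambda$ and $H$.

Fix $K>0$ and $\lambda_0\in[0,1]$. The functions
\[
 H_\lambda=H\,\one_{\{|X|\le K\}}\exp\bigl((\lambda_0-\lambda)X-(\lambda_0^2-\lambda^2)I_n/2\bigr)
\]
are uniformly bounded, and $\partial_\lambda H_\lambda=-(X-\lambda I_n)H_\lambda$. By \eqref{eq:ode}, $\frac d{d\lambda}\mu_{\lambda h}(H_\lambda)=o(1)$. Integrating from $0$ to $\lambda_0$ gives, uniformly in $H$,
\begin{equation}\label{eq:tilt}
 \mu_{\lambda_0h}\bigl(H\one_{\{|X|\le K\}}\bigr)
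 =\mu\bigl(H\one_{\{|X|\le K\}}e^{\lambda_0X-\lambda_0^2I_n/2}\bigr)+o(1).
\end{equation}
Take $H=1$, and let $X_\infty$ be a subsequential limit in law of $X$ under $\mu$. The left side of \eqref{eq:tilt} lies in $[1-CK^{-2},1]$. Letting $K\to\infty$ through continuity points shows that $\E e^{\lambda_0X_\infty}=e^{\lambda_0^2I/2}$ for all $\lambda_0\in[0,1]$. A Laplace transform on an interval determines the law, so $X_\infty$ is centered normal with variance $I$.

Now take $\lambda_0=1$ in \eqref{eq:tilt}, and maximize $\mu_h(H)-\mu(H)$ over $0\le H\le1$. Letting $n\to\infty$ and then $K\to\infty$, we obtain
\[
 \|\mu_h-\mu\|_{\TV}\to\E\bigl(e^{X_\infty-I/2}-1\bigr)_+=2\Phi(\sqrt I/2)-1.
\]

Finally, $\Cs$ is bounded and invertible, and sine polynomials are dense in $L^2(0,1)$. We may therefore choose $F$ so that $\Cs F$ is arbitrarily close to $c_\infty\sqrt2\sin\pi u$. Then $\limsup_n\|h-c_n\varphi\|$ is arbitrarily small, and $I$ is arbitrarily close to $2\alpha c_\infty^2\sigma^2$. The result follows from \eqref{eq:lip}.
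\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Take any sequence of initial states with $\|a\|_1\le\rho N$, and pass to a subsequence along which $m(a)$ converges. Since $\int_0^1\mathsf T(u)\sin\pi u\,du=(T_0+T_1)/\pi$, the shift in Proposition~\ref{prop:shift} is $c_n\varphi$, with
\[
 c_n=\frac{\sqrt2\,e^{-s}}\alpha\bigl(m(a)-m_*\bigr)+o(1).
\]
Propositions~\ref{prop:shift} and~\ref{prop:lan} give the first assertion. The second follows because $m(a)$ ranges over an interval $[0,\rho-o(1)]$.
\end{proof}

\begin{remark}[Comparison with local equilibrium]\label{rem:local}
The product of Gamma laws with scales $T(x)$ would give $\sigma_0^2=\int_0^1\mathsf T(u)^{-2}\sin^2\pi u\,du$ in place of $\sigma^2$. We have
\[
 \sigma^2=\max_{F\in L^2}\bigl\{2\ip F{\sin\pi u}-\ip F{\Cs F}\bigr\},
\]
and $\Gs$ is positive definite, so $\sigma<\sigma_0$ whenever $T_0\ne T_1$. Long-range correlations thus make the mixing time shorter than the local equilibrium prediction, by $(\log(\sigma_0/\sigma)+o(1))/\gamma$.

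The constant $\sigma$ can be computed by quadrature. It satisfies $\sigma^2=\pi^2\int_0^1Y(u)\sin\pi u\,du$, where
\[
 -\mathsf T^2Y''+(T_1-T_0)^2Y=\sin\pi u,\qquad Y(0)=Y(1)=0.
\]
For $T_0\ne T_1$ this is an Euler equation, with homogeneous solutions $\mathsf T^{(1\pm\sqrt5)/2}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL12} D. Aldous and D. Lanoue, \emph{A lecture on the averaging process}, Probab. Surv. \textbf{9} (2012), 90--102.

\bibitem{BGL05} L. Bertini, D. Gabrielli, and J. L. Lebowitz, \emph{Large deviations for a stochastic model of heat flow}, J. Stat. Phys. \textbf{121} (2005), 843--885.

\bibitem{Bis81} J.-M. Bismut, \emph{Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions}, Z. Wahrsch. Verw. Gebiete \textbf{56} (1981), 469--505.

\bibitem{CLL20} P. Caputo, C. Labb\'e, and H. Lacoin, \emph{Mixing time of the adjacent walk on the simplex}, Ann. Probab. \textbf{48} (2020), 2449--2493.

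\bibitem{CQS26} P. Caputo, M. Quattropani, and F. Sau, \emph{Aldous' spectral gap phenomena in stochastic exchange models}, arXiv:2609.10450 (2026).

\bibitem{Che21} J. P. Chen, \emph{The cutoff profile for exclusion processes in any dimension}, preprint (2021).

\bibitem{Che26} J. P. Chen, \emph{Canonical local equilibrium and cutoff profiles for the symmetric exclusion process on discrete tori}, arXiv:2609.10304 (2026).

\bibitem{CLQ26} Q. Chen, J. Liu, M. Qin, L. J. Schulman, F. Song, P. Yao, and M. Zhao, \emph{A tale of two walks: from Kac to KMP and back}, arXiv:2609.38044 (2026).

\bibitem{Cra14} H. Crane, \emph{The cut-and-paste process}, Ann. Probab. \textbf{42} (2014), 1952--1979.

\bibitem{CL13} H. Crane and S. P. Lalley, \emph{Convergence rates of Markov chains on spaces of partitions}, Electron. J. Probab. \textbf{18} (2013).

\bibitem{DFG24} A. De Masi, P. A. Ferrari, and D. Gabrielli, \emph{Hidden temperature in the KMP model}, J. Stat. Phys. \textbf{191} (2024).

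\bibitem{FP26} I. Z. Feng and J. E. Paguyo, \emph{Analysis of a twisted Bose--Einstein Markov chain with applications to sampling Catalan structures}, arXiv:2605.16244 (2026).

\bibitem{GNS23} N. Gantert, E. Nestoridi, and D. Schmid, \emph{Mixing times for the simple exclusion process with open boundaries}, Ann. Appl. Probab. \textbf{33} (2023).

\bibitem{GRT25} C. Giardin\`a, F. Redig, and B. van Tol, \emph{Intertwining and propagation of mixtures for generalized KMP models and harmonic models}, J. Stat. Phys. \textbf{192} (2025).

\bibitem{GJMM21} P. Gon\c{c}alves, M. Jara, R. Marinho, and O. Menezes, \emph{Sharp convergence to equilibrium for the SSEP with reservoirs}, preprint (2021).

\bibitem{JM26} V. Jain and C. Mizgerd, \emph{Total variation cutoff for Kac's walk on the sphere}, arXiv:2607.13401 (2026).

\bibitem{KMP82} C. Kipnis, C. Marchioro, and E. Presutti, \emph{Heat flow in an exactly solvable model}, J. Stat. Phys. \textbf{27} (1982), 65--74.

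\bibitem{QS23} M. Quattropani and F. Sau, \emph{Mixing of the averaging process and its discrete dual on finite-dimensional geometries}, Ann. Appl. Probab. \textbf{33} (2023).

\bibitem{Sal23} J. Salez, \emph{Universality of cutoff for exclusion with reservoirs}, Ann. Probab. \textbf{51} (2023).

\bibitem{Smi14} A. Smith, \emph{A Gibbs sampler on the $n$-simplex}, Ann. Appl. Probab. \textbf{24} (2014), 114--130.

\bibitem{Spo83} H. Spohn, \emph{Long range correlations for stochastic lattice gases in a non-equilibrium steady state}, J. Phys. A \textbf{16} (1983), 4275--4291.

\bibitem{Tra23} H.-Q. Tran, \emph{Cutoff for the non reversible SSEP with reservoirs}, Electron. J. Probab. \textbf{28} (2023).

\bibitem{Wil04} D. B. Wilson, \emph{Mixing times of lozenge tiling and card shuffling Markov chains}, Ann. Appl. Probab. \textbf{14} (2004), 274--325.

\end{thebibliography}

\end{document}
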